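\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title[Closed image and reversibility]{On the closed image property and the reversibility of algebraic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an uncountable algebraically closed field, an algebraic cellular automaton on any group has a closed image, and it is reversible whenever it is bijective. We give a short self-contained proof of these results, which go back to Gromov and to Ceccherini-Silberstein and Coornaert. It uses only linear algebra and the existence of maximal ideals.
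\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the two main theorems of T.~Ceccherini-Silberstein and M.~Coornaert \cite{cc-algebraic} on algebraic cellular automata. We begin with the definitions.

Let $G$ be a group and $A$ a nonempty set. The maps $x \colon G \to A$ are called \emph{configurations}. They form the set $A^G$, on which $G$ acts by $(gx)(h) = x(g^{-1}h)$. The \emph{prodiscrete topology} on $A^G$ is the product of the discrete topologies. Thus $y$ lies in the closure of $X \subset A^G$ if and only if, on each finite subset of $G$, it agrees with some element of $X$. A map $\tau \colon A^G \to A^G$ is a \emph{cellular automaton} if it has the form
\begin{equation}
\label{e:ca}
\tau(x)(g) = \mu((g^{-1}x)\vert_M) \qquad (x \in A^G,\ g \in G)
\end{equation}
for a finite \emph{memory set} $M \subset G$ and a \emph{local defining map} $\mu \colon A^M \to A$. Such a map satisfies $\tau(gx) = g\tau(x)$.

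Let $K$ be a field. Suppose that $A \subset K^m$ is an \emph{affine algebraic set}, that is, the solution set of a family of polynomial equations. Then $\tau$ is called \emph{algebraic} if $\mu$ can be taken to be the restriction of a polynomial map $(K^m)^M \to K^m$.

The first result is \cite[Theorem 1.1]{cc-algebraic}, where it is presented as a special case of a theorem of M.~Gromov \cite[Section 4.D]{gromov}.

\begin{theorem}
\label{t:closed}
Let $A$ be an affine algebraic set over an uncountable algebraically closed field $K$, and let $G$ be any group. If $\tau \colon A^G \to A^G$ is an algebraic cellular automaton, then $\tau(A^G)$ is closed in $A^G$ for the prodiscrete topology.
\end{theorem}

A group is \emph{residually finite} if each of its nontrivial elements lies outside some subgroup of finite index. For such groups, Theorem~\ref{t:closed} has the following consequence \cite[Corollary 1.2]{cc-algebraic}.

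\begin{corollary}
\label{c:surjunctive}
In the setting of Theorem~\ref{t:closed}, if $G$ is residually finite and $\tau$ is injective, then $\tau$ is surjective.
\end{corollary}

A bijective cellular automaton is \emph{reversible} if its inverse is again a cellular automaton. The second result is \cite[Theorem 1.3]{cc-algebraic}.

\begin{theorem}
\label{t:reversible}
Let $A$ be an affine algebraic set over an uncountable algebraically closed field $K$, and let $G$ be any group. If $\tau \colon A^G \to A^G$ is a bijective algebraic cellular automaton, then $\tau$ is reversible.
\end{theorem}

In \cite{cc-algebraic}, both theorems are derived from the fact that a projective sequence of nonempty constructible sets over $K$ has a nonempty limit. The proof of that fact uses irreducible components, dimension theory, Noether normalization, the closedness of finite morphisms, Chevalley's theorem, and a Mittag-Leffler argument. The later treatments in \cite{ccp-schemes}, \cite{ccp-invariant}, and \cite{phung}, which allow more general alphabets, rest on the same fact. One could instead appeal to the $\aleph_1$-saturation of $K$, but the usual proof of saturation needs quantifier elimination, which is Chevalley's theorem again. All these arguments build a configuration in stages, so they have to control the projections of the sets of partial solutions.

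We avoid projections by solving for the whole configuration at once. The condition $\tau(x) = y$ is a system of polynomial equations in the coordinates of $x$. When $y$ is in the closure of the image, these equations generate a proper ideal and, if $G$ is countable, every maximal ideal containing it is the ideal of a preimage of $y$. Reversibility comes from the same argument applied to a second system.

The ingredients are classical. The Nullstellensatz in countably many indeterminates can be found in S.~Lang \cite{lang}, and the short proof of it included below is the one usually credited to S.~A.~Amitsur \cite{amitsur}. Turning an inequation into an equation is the trick of J.~L.~Rabinowitsch \cite{rabinowitsch}. Our reduction to countable systems is a version of the decomposition into cosets used in \cite{cc-induction} and \cite{cc-algebraic}. The contribution of this note is the observation that these few steps replace all of the geometry listed above.

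Section~\ref{sec:systems} proves the compactness statement that we need. Theorem~\ref{t:closed} and Corollary~\ref{c:surjunctive} are proved in Section~\ref{sec:closed}, which also shows that Theorem~\ref{t:closed} fails over every countably infinite field. Section~\ref{sec:reversibility} contains the proof of Theorem~\ref{t:reversible}.

\section{Infinite systems of polynomial equations}
\label{sec:systems}

Throughout, \emph{countable} means finite or countably infinite. For a set $T$ of indeterminates, $K[T]$ is the ring of polynomials in $T$ over $K$. Each polynomial involves finitely many indeterminates. A \emph{zero} of a subset $S \subset K[T]$ is a point of $K^T$ at which all elements of $S$ vanish. We call $S$ \emph{locally countable} if each indeterminate occurs in only countably many elements of $S$.

\begin{theorem}
\label{t:compactness}
Let $K$ be an uncountable algebraically closed field and let $S \subset K[T]$ be locally countable. If every finite subset of $S$ has a zero, then $S$ has a zero.
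\end{theorem}

The hypotheses on $K$ enter only through the following lemma.

\begin{lemma}
\label{l:dimension}
Let $K$ be an uncountable algebraically closed field. If a field $L \supset K$ has countable dimension as a vector space over $K$, then $L = K$.
\end{lemma}

\begin{proof}
Suppose that $u \in L \setminus K$. The uncountably many elements $(u - a)^{-1}$, $a \in K$, cannot be linearly independent. Hence $\sum_{j=1}^n c_j (u - a_j)^{-1} = 0$ for some distinct $a_1,\dots,a_n \in K$ and some $c_1,\dots,c_n \in K$ with $c_1 \neq 0$. Clearing denominators, we see that $u$ is a root of
\[
Q(t) = \sum_{j=1}^n c_j \prod_{k \neq j} (t - a_k) \in K[t].
\]
This polynomial is nonzero since $Q(a_1) = c_1 \prod_{k \neq 1} (a_1 - a_k) \neq 0$. As $K$ is algebraically closed, we get $u \in K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compactness}]
Assume first that $T$ is countable. The ideal generated by $S$ is proper: an identity $1 = R_1P_1 + \dots + R_nP_n$ with $P_j \in S$ and $R_j \in K[T]$ would give $1 = 0$ at a zero of $\{P_1,\dots,P_n\}$. So $S$ lies in a maximal ideal $\mm$. The field $K[T]/\mm$ is spanned over $K$ by the classes of the countably many monomials, and therefore equals $K$ by Lemma~\ref{l:dimension}. For $t \in T$, let $a(t) \in K$ be the class of $t$. Then the class of any $P \in K[T]$ is $P(a)$, so $a$ is a zero of $S$.

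If $T$ is uncountable, join two indeterminates by an edge when they occur in the same element of $S$. Each vertex of this graph has countably many neighbors, so each connected component $C \subset T$ is countable. By the first case, $S \cap K[C]$ has a zero in $K^C$. Choose one for each $C$. The components partition $T$, and every element of $S$ lies in some $K[C]$, so these zeroes together form a zero of $S$.
\end{proof}

\section{The closed image property}
\label{sec:closed}

The following notation is used here and in the next section. Let $A \subset K^m$ be an affine algebraic set. The condition $a \in A$ amounts to countably many polynomial equations, since the polynomials defining $A$ may be replaced by a basis of their linear span. Let $\tau \colon A^G \to A^G$ be an algebraic cellular automaton as in \eqref{e:ca}, and let $F \colon (K^m)^M \to K^m$ be a polynomial map extending $\mu$. For $x \in (K^m)^G$ and $g \in G$, write $x(g) = (x_1(g),\dots,x_m(g))$ and put
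\[
F_g(x) = F((g^{-1}x)\vert_M).
\]
Then $F_g(x) = \tau(x)(g)$ whenever $x \in A^G$, and the $m$ components of $F_g(x)$ are polynomials in the coordinates $x_i(h)$ with $h \in gM$.

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Let $y$ be in the closure of $\tau(A^G)$. The conditions
\begin{equation}
\label{e:preimage}
x(g) \in A, \qquad F_g(x) = y(g) \qquad (g \in G)
\end{equation}
form a system of polynomial equations in the indeterminates $x_i(h)$, where $1 \leq i \leq m$ and $h \in G$. It is locally countable, because $x_i(h)$ occurs only in conditions indexed by the finite set $\{h\} \cup hM^{-1}$.

For each finite $\Omega \subset G$, there is $x \in A^G$ with $\tau(x)\vert_\Omega = y\vert_\Omega$, and this $x$ satisfies \eqref{e:preimage} for all $g \in \Omega$. So every finite subsystem has a solution. By Theorem~\ref{t:compactness}, the whole system has a solution $x$. This means that $x \in A^G$ and $\tau(x) = y$.
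\end{proof}

Uncountability cannot be dropped from Theorem~\ref{t:closed}. To see this, we encode in a cellular automaton the well-known system $(t - a)w_a = 1$, $a \in K$ (see e.g.~\cite{abian}).

\begin{example}
Let $K = \{a_n : n \in \Z\}$ be a countably infinite field, for instance $\overline{\mathbb{Q}}$. Take $G = \Z$ and $A = K^3$, and write configurations as triples $(u,v,w)$ of elements of $K^\Z$. The formula
\[
\tau(u,v,w)(n) = \bigl(u(n+1) - u(n),\ v(n),\ (u(n) - v(n))\,w(n)\bigr)
\]
defines an algebraic cellular automaton. Let $y(n) = (0,a_n,1)$ for all $n$. In a preimage of $y$, the sequence $u$ would be a constant different from every $a_n$, so $y \notin \tau(A^\Z)$. However, given a finite set $\Omega \subset \Z$, we can pick $c \in K \setminus \{a_n : n \in \Omega\}$. Put $u(n) = c$ and $v(n) = a_n$ for all $n$, and choose $w$ with $w(n) = (c - a_n)^{-1}$ for $n \in \Omega$. Then $\tau(u,v,w)$ agrees with $y$ on $\Omega$. Hence $\tau(A^\Z)$ is not closed.
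\end{example}

For completeness, we recall how Corollary~\ref{c:surjunctive} is deduced in \cite{cc-algebraic}. This step, which plays no role in the proofs of the two theorems, uses the Ax--Grothendieck theorem (\cite[Theorem C]{ax}, \cite[Proposition 10.4.11]{ega}): over an algebraically closed field, an injective polynomial map from an affine algebraic set to itself is surjective.

\begin{proof}[Proof of Corollary~\ref{c:surjunctive}]
By Theorem~\ref{t:closed}, it is enough to show that $\tau(A^G)$ is dense. Let $y \in A^G$ and let $\Omega \subset G$ be finite. By residual finiteness, there is a subgroup $H$ of finite index for which the cosets $Hg$, $g \in \Omega$, are distinct. The set $X$ of configurations fixed by $H$ consists of those that are constant on each coset $Hg$, so some $z \in X$ agrees with $y$ on $\Omega$. We have $\tau(X) \subset X$ since $\tau$ commutes with the action of $G$. If we identify $X$ with the affine algebraic set $A^{H \backslash G}$, then $\tau\vert_X$ is the polynomial map whose component at $Hg$ is $x \mapsto F\bigl((x(Hgh))_{h \in M}\bigr)$. It is injective, hence surjective. Thus $z \in \tau(A^G)$.
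\end{proof}

\section{Reversibility}
\label{sec:reversibility}

\begin{proof}[Proof of Theorem~\ref{t:reversible}]
Take as indeterminates the coordinates of $x, x' \in (K^m)^G$ and of $s \in K^m$. Consider the system formed by the conditions
\begin{equation}
\label{e:collision}
x(g) \in A, \qquad x'(g) \in A, \qquad F_g(x) = F_g(x') \qquad (g \in G)
\end{equation}
and the single equation
\begin{equation}
\label{e:distinct}
\sum_{i=1}^m s_i \bigl(x_i(1_G) - x'_i(1_G)\bigr) = 1.
\end{equation}
It is locally countable, for the same reason as \eqref{e:preimage}. Given $x$ and $x'$, equation \eqref{e:distinct} can be solved for $s$ if and only if $x(1_G) \neq x'(1_G)$. Since $\tau$ is injective, the system has no solution.

By Theorem~\ref{t:compactness}, there is a finite set $N \subset G$ such that \eqref{e:distinct} and the conditions \eqref{e:collision} with $g \in N$ already have no common solution. Therefore, for all $x, x' \in A^G$,
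\[
\tau(x)\vert_N = \tau(x')\vert_N \quad \Longrightarrow \quad x(1_G) = x'(1_G).
\]
Hence there is a map $\nu \colon A^N \to A$ such that $x(1_G) = \nu(\tau(x)\vert_N)$ for all $x \in A^G$. Applying this to $g^{-1}x$ gives
\[
x(g) = \nu\bigl((g^{-1}\tau(x))\vert_N\bigr) \qquad (x \in A^G,\ g \in G).
\]
As $\tau$ is bijective, this says that $\tau^{-1}$ is the cellular automaton with memory set $N$ and local defining map $\nu$.
\end{proof}

\begin{remarks}
(a) Surjectivity was used only in the last sentence. The proof therefore shows that every injective algebraic cellular automaton over $K$ has a left inverse which is a cellular automaton (cf.~\cite[Section 4]{phung}).

(b) The same proofs apply when $A$ is the set of $K$-points of a separated algebraic variety and $\mu$ is a morphism, a case treated in \cite[Theorems 1.3 and 4.1]{ccp-schemes}. Let $B$ be the disjoint union of the members of a finite affine open cover of $A$. It is an affine algebraic set with a surjective morphism $p \colon B \to A$. In \eqref{e:preimage} and \eqref{e:collision}, require $x$ and $x'$ to take values in $B$, and impose $\tau(p \circ x)(g) = y(g)$ and $\tau(p \circ x)(g) = \tau(p \circ x')(g)$ respectively. These conditions define Zariski closed subsets of $B^{gM}$ and $B^{gM} \times B^{gM}$, so each amounts to finitely many polynomial equations. Finally, replace \eqref{e:distinct} by $\sum_{j=1}^r s_j Q_j(x(1_G),x'(1_G)) = 1$, where $Q_1,\dots,Q_r$ define the closed set $\{(b,b') \in B \times B : p(b) = p(b')\}$.
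\end{remarks}

\end{document}
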